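\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{Example}{Example}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Observation}{Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\dist}{\operatorname{dist}}

\title{Unbounded attractors without conditions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unbounded attractor of Chepyzhov and Goritskii consists of the solutions that are bounded in the past. Its theory has been developed for equations which, near infinity, resemble a hyperbolic linear one. We show that scalar parabolic equations on an interval need no such structure: the unbounded attractor exists for every autonomous or time-periodic nonlinearity of at most linear growth. The reason is an a priori bound of a solution by its initial and final values, independent of the time between them. Such a bound also holds for $u_t=u_{xx}+f(u)$ with arbitrary $f$, and for every autonomous equation whose stationary ODE is globally solvable. For the last class, with hyperbolic equilibria, we determine all heteroclinic connections, including those to infinity if there is no blow-up. In any space dimension we settle the existence problem with neutral directions for $u_t=\Delta u+\lambda u+g$: the unbounded attractor exists for all bounded $g$ with bounded derivatives if and only if $\lambda$ is not a multiple Dirichlet eigenvalue.
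\end{abstract}
\maketitle

\section{Introduction and summary of concepts}
A system whose solutions can tend to infinity has no global attractor. Chepyzhov and Goritskii \cite{CG} proposed to replace it by the set $\J$ of all points lying on solutions bounded in the past. For $u'=Au+f(u)$, with $A$ hyperbolic and $f$ bounded, they proved that $\J$ is closed and locally compact, and that it attracts the part of the image of a bounded set which remains in a given ball. Bana\'skiewicz, Carvalho, Garcia-Fuentes and Kalita \cite{BCGK} gave this theory an abstract and a non-autonomous form; see also \cite{BoF}. They split the phase space into a dissipative part and a finite dimensional part, and assume that the exteriors of large cylinders in an absorbing set are positively invariant. For PDEs they deduce this from the hyperbolicity of $A$, and they leave the case of neutral directions open. Two examples show what can go wrong there.

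\begin{Example}\label{ex1}
The system
$$x'=1-2y^2,\qquad y'=y-y^3$$
has one neutral and one dissipative direction. No solution is bounded in the past, so $\J=\emptyset$. Yet the image of $B=\{0\}\times[0,1]$ at time $t$ joins $(t,0)$ to $(-t,1)$, and hence always meets $B$. Solutions starting near the origin, above the $x$-axis, travel arbitrarily far to the right and then come back.
\end{Example}

\begin{Example}\label{ex2}
Let $h(t)=\sum_{n\geq1}(1-\cos(2\pi2^{-n}t))$. This function is even, its mean over $[0,2^N]$ is at least $N$, and $h(\pm2^N)=h(1)$ for all $N\in\mathbb N$. Its derivative is almost periodic. For $u_t=u_{xx}+h'(t)$ with Neumann conditions, the spatial mean of every solution is $h(t)$ plus a constant. Again no solution is bounded in the past, while the solution $u=h$ keeps returning to the same point.
\end{Example}

In both examples $\J$ fails to attract because solutions \emph{return from infinity}. We say that there is no return from infinity if for every $R$ there is $\Lambda(R)$ such that all solutions satisfy
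\begin{equation}\label{NR}
\|u(s)\|\leq R\ \text{ and }\ \|u(t)\|\leq R\quad\Longrightarrow\quad\|u(\tau)\|\leq\Lambda(R)\ \text{ for }\ s\leq\tau\leq t .
\end{equation}
This property involves no splitting of the phase space, and together with parabolic smoothing it makes $\J$ attracting (Theorem \ref{thm:abstract}). The task is to prove it when nothing is known about the equation at infinity.

Our first main result, Theorem \ref{thm:interval}, does this for
$$u_t=u_{xx}+f(t,x,u,u_x)$$
on an interval with Neumann conditions. If $f$ is autonomous or time-periodic and grows at most linearly, then \eqref{NR} holds and $\J$ is the unbounded attractor. The nonlinearity may be resonant, it may have different slopes at $+\infty$ and $-\infty$, on or off the Fu\v c\'ik spectrum, or it may have no asymptotic slope. By Example \ref{ex2}, periodicity cannot be weakened to almost periodicity. For autonomous equations, \eqref{NR} and the attraction need no growth restriction. It suffices that the stationary ODE is globally solvable, and if $f=f(u)$ nothing but smoothness is required.

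The second main result, Theorem \ref{thm:graph}, describes the structure of $\J$. For dissipative equations the heteroclinic connections were found by Brunovsk\'y, Fiedler, Rocha and Wolfrum \cite{BF88,FR96,Wol}. Hell \cite{Hell}, Ben-Gal \cite{BG}, and Pimentel and Rocha \cite{PR} extended this description to reaction terms $bu$ plus a bounded function. Lappicy and Fernandes \cite{LF} added quasilinear diffusion, with nonresonant $b$. In \cite{LP} the coefficient $b$ is a positive bounded function of $(x,u)$, and connections are constructed in the asymptotically linear case. We assume no asymptotic form. If neither the PDE nor its stationary ODE has blow-up, we show that every unbounded solution in $\J$ tends to one of countably many ideal points at infinity, defined by nodal properties. When the equilibria are hyperbolic, we give necessary and sufficient conditions for all connections between equilibria and from equilibria to these points.

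The third main result, Theorem \ref{thm:neutral}, concerns $u_t=\Delta u+\lambda u+g(t,x,u)$ in a bounded domain of any dimension. Bounded invariant sets of such equations at resonance have been studied under Landesman--Lazer or strong resonance conditions; see for instance \cite{Kok}. We impose no such conditions, and find that the number of neutral directions decides. If $\dim\ker(\Delta+\lambda)\leq1$, the unbounded attractor exists for every autonomous or time-periodic bounded $g$ with bounded derivatives. In view of Example \ref{ex1}, this depends on the nonlinearity being local. On the other hand, for every domain and every multiple eigenvalue there is a smooth autonomous $g$ for which it does not exist.

Several ideas used below come from earlier work. Comparison with families of steady states is classical in blow-up theory \cite{Gal}. That equal intersection numbers at the two ends of an orbit forbid tangencies in between is the blocking principle of \cite{BF88,FR96}, and it underlies the braid index of \cite{GV}. Global solvability of the stationary ODE, and the change of variables in Lemma \ref{lem:type}, come from the Lyapunov function of Zelenyak \cite{Zel68} and Matano \cite{Mat}. Lemma \ref{lem:average} is related to the Riemann--Lebesgue lemmas for resonant problems \cite{Sol} and plays the role of spatial averaging \cite{MPS}; for cone inequalities see \cite{Zelik}. Bounds related to \eqref{NR} are known for superlinear problems under growth and Ambrosetti--Rabinowitz type conditions \cite{Qui}, while \eqref{NR} fails for supercritical powers in dimensions $d\geq3$ \cite{QS}.

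Our results have limits. As in the general theorems of \cite{CG,BCGK}, the attraction is in bounded sets. For superlinear $f$ we prove that $\J$ is closed only under an additional condition on the equilibria. Without it, $\J$ is an attracting countable union of compact sets, much like the $\sigma$-attractor of \cite{BFL}. Also, in our generality there is no limiting equation at infinity, so we do not discuss connections between points at infinity.

Section \ref{sec:abstract} contains the abstract criterion. Sections \ref{sec:interval} and \ref{sec:structure} treat existence and structure on an interval, and Section \ref{sec:neutral} treats neutral directions in any dimension.

\section{Unbounded attractors and return from infinity}\label{sec:abstract}
Let $X$ be a Banach space and $B_R$ its closed ball of radius $R$ about zero. We consider an evolution problem in $X$ whose solutions are continuous and forward unique. They may blow up, so $S(t,s)B$ denotes the set of values $u(t)$ of those solutions with $u(s)\in B$ which exist up to time $t$. In the autonomous case $S(t)=S(t,0)$. For the Hausdorff semidistance we put $\dist(\emptyset,C)=0$, and $\dist(C,\emptyset)=\infty$ if $C\neq\emptyset$.

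\begin{Definition}
Let $\J(t)$ be the set of values $u(t)$ of solutions defined and bounded on $(-\infty,t]$. A family of sets $\mathcal A(t)$ is attracting if, for all $t$, $R$ and bounded $B$,
$$\lim_{s\to-\infty}\dist\big(S(t,s)B\cap B_R,\mathcal A(t)\big)=0 .$$
We call $\J$ the unbounded attractor if it is attracting and all sets $\J(t)\cap B_R$ are compact.
\end{Definition}

Clearly $S(t,s)\J(s)=\J(t)$, and $\J(t)$ does not depend on $t$ for autonomous problems. In \cite{BCGK} cylinders are used instead of balls, which is equivalent under the assumptions made there. Let $\omega(t,B)$ be the closed set of all limits of sequences $y_n\in S(t,s_n)B$ with $s_n\to-\infty$. We use three assumptions.
\begin{itemize}
\item[(N1)] Every uniformly bounded sequence of solutions on intervals $[s_n,t]$, with $s_n\to-\infty$, has a subsequence converging pointwise on $(-\infty,t]$ to a solution.
\item[(N2)] There is no return from infinity, that is, \eqref{NR} holds.
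\item[(N3)] For every $R$ there is $\Lambda'(R)$ such that each bounded solution on an interval $(-\infty,t]$ with $u(t)\in B_R$ takes values in $B_{\Lambda'(R)}$.
\end{itemize}

\begin{Theorem}\label{thm:abstract}
Assume (N1) and (N2). Then $\J$ is attracting and is contained in every attracting family of closed sets. Each $\J(t)$ is a countable union of compact sets. Every solution on $[s,T)$, $T\leq\infty$, is either bounded or satisfies $\|u(t)\|\to\infty$ as $t\to T$. If (N3) holds as well, then $\J$ is the unbounded attractor.
\end{Theorem}
\begin{proof}
Let $B$ be bounded, and let $y_n\in S(t,s_n)B$ be a bounded sequence with $s_n\to-\infty$. By (N2) the corresponding solutions are uniformly bounded, so by (N1) a subsequence of $y_n$ converges to a point of $\J(t)$. Hence $\J$ is attracting and $\omega(t,B)\subset\J(t)$. A sequence in $\omega(t,B)\cap B_R$ can be approximated within $1/n$ by such $y_n$, so this set is compact.

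If a solution $u$ takes values in $B$ on $(-\infty,t]$, then $u(t)\in S(t,s)B$ for all $s\leq t$. So $u(t)$ belongs to $\omega(t,B)$ and to every closed attracting family. In particular $\J(t)=\bigcup_n\omega(t,B_n)\cap B_n$, and under (N3) we have $\J(t)\cap B_R=\omega(t,B_{\Lambda'(R)})\cap B_R$. Finally, if $\liminf_{t\to T}\|u(t)\|<\infty$, then $u$ is bounded by (N2).
\end{proof}

\section{Existence of unbounded attractors for equations on an interval}\label{sec:interval}
\subsection{Problem setting and the zero number.}
We consider
\begin{equation}\label{pde}
u_t=u_{xx}+f(t,x,u,u_x)\ \ \text{for }0<x<1,\qquad u_x(0,t)=u_x(1,t)=0,
\end{equation}
where $f$ is of class $C^2$ and $1$-periodic in $t$. We assume one of the following.
\begin{itemize}
\item[(F1)] $|f(t,x,u,p)|\leq L(1+|u|+|p|)$ for some $L$.
\item[(F2)] $f=f(x,u,p)$, and every local solution of
\begin{equation}\label{ode}
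V''+f(x,V,V')=0
\end{equation}
extends to $[0,1]$.
\item[(F3)] $f=f(u)$.
\end{itemize}
For example, (F2) holds for autonomous $f$ with $|f|\leq L(1+|u|+|p|)\ln(2+|u|+|p|)$, and for $f=a(x)u^3+h(x)$ with $a>0$. For $\psi\in C^1[0,1]$ put
$$\|\psi\|=\max_x|(\psi(x),\psi'(x))|,\qquad m(\psi)=\min_x|(\psi(x),\psi'(x))| .$$
Thus $m(\psi)>0$ means that $\psi$ has no multiple zero. We call $\psi'(0)$ and $\psi'(1)$ the \emph{end slopes} of $\psi$. The phase space $X$ consists of the functions with zero end slopes. Problem \eqref{pde} is locally well posed in $X$ \cite[Chapter 7]{Lun}, and (N1) follows from parabolic estimates. We use the known fact that every solution which is bounded in $X$ for $t\geq0$ converges to a $1$-periodic solution \cite{BPS}, and to an equilibrium if $f$ is autonomous \cite{Zel68,Mat}.

We shall compare solutions of \eqref{pde} with functions that violate the boundary conditions, so zeros may cross the boundary. The following count is not affected by this. If $m(\psi)>0$, extend $\psi$ to $\R$ by its tangent lines at $0$ and $1$, and let $Z(\psi)$ be the number of zeros of the extension. By the implicit function theorem, $Z$ is locally constant on the set of functions with $m>0$ and prescribed end slopes. For $\psi\in X$ it is the usual number of zeros. We say that $\psi\in X$ has \emph{type} $k^\sigma$ if $m(\psi)>0$, $Z(\psi)=k$, and $\psi(0)$ has the sign $\sigma\in\{+,-\}$. The homotopy $\psi-\theta\chi$, $0\leq\theta\leq1$, gives the next fact.

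\begin{Observation}\label{obs:rouche}
If $\chi\in X$ and $\|\chi\|<m(\psi)$, then $m(\psi-\chi)>0$ and $Z(\psi-\chi)=Z(\psi)$. If also $\psi\in X$, then $\psi-\chi$ and $\psi$ have the same type.
\end{Observation}

Call $w\in C([s,t];C^1[0,1])$ \emph{admissible} if its end slopes do not depend on time, it belongs to $W^{2,1}_p((0,1)\times(s',t))$ for all $s'>s$ and $p<\infty$, and for some $M$
\begin{equation}\label{ineq}
|w_t-w_{xx}|\leq M(|w|+|w_x|)\quad\text{a.e.}
\end{equation}
The difference of two solutions of the PDE in \eqref{pde}, each with time-independent end slopes, is admissible.

We need the theorem of Angenent \cite{Ang88}, in the form for bounded coefficients due to Chen \cite{Chen}. Suppose that a function $w$ of the above regularity satisfies \eqref{ineq} near $[a,b]\times[t_1,t_2]$ and does not vanish for $x=a$ and $x=b$. Then the number of zeros of $w(\cdot,\tau)$ in $[a,b]$ is finite and nonincreasing on $(t_1,t_2)$. If there is a multiple zero at time $\tau_0$, this number is strictly larger before $\tau_0$ than after it.

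\begin{Lemma}\label{lem:zero}
Let $w$ be admissible on $[s,t]$, with $w(t)\not\equiv0$. The times at which $w$ has a multiple zero do not accumulate in $(s,t)$. If $m(w(s))>0$ and $m(w(t))>0$, then the number of multiple zeros of $w$ in $[0,1]\times[s,t]$ is at most $Z(w(s))-Z(w(t))$.
\end{Lemma}
\begin{proof}
Fix $\tau_0\in(s,t)$. Then $w(\tau_0)\not\equiv0$, since otherwise the end slopes vanish and forward uniqueness gives $w(t)\equiv0$. Reflect $w$ evenly across each endpoint with zero slope, periodically if there are two such endpoints. This preserves \eqref{ineq}. Near an endpoint with nonzero slope, $w$ is strictly monotone in $x$. So the quoted theorem shows that $w(\tau_0)$ has finitely many zeros in $[0,1]$.

Surround each multiple zero by a small symmetric interval containing no other zero. For $\tau$ near $\tau_0$, the number of zeros in this interval is finite and nonincreasing. Hence all these zeros are simple for $\tau\neq\tau_0$ close to $\tau_0$, and their number drops at $\tau_0$. If the multiple zero is an endpoint, then for such $\tau$ exactly half of the zeros lie in $[0,1]$, so their number also drops. The remaining zeros counted by $Z$ are simple and persist. Thus $Z(w(\tau))$ drops at $\tau_0$ by at least the number of multiple zeros of $w(\tau_0)$. It is constant on time intervals without multiple zeros, and the lemma follows.
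\end{proof}

For functions in $X$, a zero at $x=0$ is multiple. This yields the usual blocking principle.

\begin{Observation}\label{obs:block}
An admissible function with values in $X$ cannot have type $k^\sigma$ at one time and type $k^{-\sigma}$ at another.
\end{Observation}

The next lemma is the source of all bounds in this section. It says that a solution which starts and ends in a ball cannot touch a solution which is large at every point.

\begin{Lemma}\label{lem:barrier}
Let $u$ solve \eqref{pde} on $[s,t]$, with $u(s),u(t)\in B_R$. Let $V$ solve the same PDE on $[s,t]$, with time-independent end slopes and with $m(V(\tau))>R$ for all $\tau$. Then $V-u$ has no multiple zero in $[0,1]\times[s,t]$.
\end{Lemma}
\begin{proof}
The number $Z(V(\tau))$ is constant, so Observation \ref{obs:rouche} gives
$$Z(V(s)-u(s))=Z(V(s))=Z(V(t))=Z(V(t)-u(t)).$$
Apply Lemma \ref{lem:zero}.
\end{proof}

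\subsection{No return from infinity. Autonomous case.}
Under (F2) define
\begin{equation}\label{Lambda}
\Lambda(R)=\max\{\|V\|\,:\ V\text{ solves \eqref{ode} and }m(V)\leq R\}.
\end{equation}
This is finite, because the solutions in question depend continuously on Cauchy data $(x_0,V(x_0),V'(x_0))$ from a compact set.

\begin{Lemma}\label{lem:auto}
If (F2) holds, then \eqref{NR} holds with $\Lambda$ given by \eqref{Lambda}. If (F3) holds, then \eqref{NR} holds with some $\Lambda$.
\end{Lemma}
\begin{proof}
Assume (F2) and let $u(s),u(t)\in B_R$. Given $(x_0,\tau)$, let $V$ solve \eqref{ode} with $V(x_0)=u(x_0,\tau)$ and $V'(x_0)=u_x(x_0,\tau)$. Then $V-u$ has a multiple zero, so $m(V)\leq R$ by Lemma \ref{lem:barrier}. Hence $|(u,u_x)(x_0,\tau)|\leq\|V\|\leq\Lambda(R)$.

Assume (F3) and fix $R$. If $f(c)\leq0$ for some $c\geq R$, then solutions starting in $B_R$ satisfy $u\leq c$. Without affecting them, we change $f$ on $(c+1,\infty)$ so that it is positive near $+\infty$. If there is no such $c$, then $f$ is already positive there. In the same way we make $f$ negative near $-\infty$. The primitive $F$ of the new $f$ is bounded below, and $\frac12(V')^2+F(V)$ is constant along solutions of \eqref{ode}. So the new $f$, which depends only on $f$ and $R$, satisfies (F2).
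\end{proof}

\subsection{No return from infinity. Time-periodic case.}
In this subsection we assume (F1). In place of solutions of \eqref{ode} we use periodic solutions with a constant flux at $x=1$.

We first record a compactness fact. Let $u_n$ be strong solutions on $[0,1]\times[-2,0]$ of equations whose nonlinearities satisfy the bound in (F1) with a common $L$. Suppose that their end slopes are time-independent, and that $\max_\tau\|u_n(\tau)\|\leq\mu_n\to\infty$. Subtract from $u_n/\mu_n$ a quadratic polynomial with the same end slopes and apply the $L^p$ estimates for the Neumann problem. Along a subsequence,
\begin{equation}\label{rescale}
u_n/\mu_n\to y\quad\text{in }C([-1,0];C^1[0,1]),\qquad y\text{ is admissible}.
\end{equation}
Indeed, the convergence is also weak in $W^{2,1}_p$, and the bound in (F1) becomes \eqref{ineq} in the limit.

Let $Y$ be the space of $1$-periodic functions in $C(\R;C^1[0,1])$. For $V\in Y$ put $\|V\|_Y=\max_t\|V(t)\|$ and $m_Y(V)=\min_tm(V(t))$. Let $\mathcal V\subset Y$ be the set of strong solutions of the problems
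\begin{equation}\label{periodic}
V_t=V_{xx}+\theta f(t,x,V,V_x)-(1-\theta)V,\qquad V_x(0,t)=0,\quad V_x(1,t)=\beta,
\end{equation}
with any $\theta\in[0,1]$ and $\beta\in\R$.

\begin{Lemma}\label{lem:harnack}
If $V_n\in\mathcal V$ and $\|V_n\|_Y\to\infty$, then a subsequence of $V_n/\|V_n\|_Y$ converges in $Y$ to some $y$ with $m_Y(y)>0$. Consequently there is $C_0$ such that
\begin{equation}\label{harnack}
\|V\|_Y\leq C_0(1+m_Y(V))\quad\text{for all }V\in\mathcal V .
\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{rescale} and periodicity we obtain a limit $y$ with $\|y\|_Y=1$, admissible on every interval. Lemma \ref{lem:zero} gives a time $s$ with $m(y(s))>0$. Since $y(s+1)=y(s)$, the same lemma shows that $y$ has no multiple zero. If \eqref{harnack} failed, a sequence with $\|V_n\|_Y>n(1+m_Y(V_n))$ would give a limit with $m_Y(y)=0$.
\end{proof}

\begin{Lemma}\label{lem:shoot}
For every $c\in\R$ there is $V\in\mathcal V$ which solves \eqref{periodic} with $\theta=1$ and satisfies $V(0,0)=c$.
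\end{Lemma}
\begin{proof}
For $V\in Y$ let $W$ be the unique $1$-periodic solution of $W_t=W_{xx}-W+f(t,x,V,V_x)+V$ with Neumann conditions. Put
$$\mathcal K(V)=W+(c-W(0,0))\cosh x .$$
By the $L^p$ estimates, $\mathcal K:Y\to Y$ is continuous and compact. If $V=\theta\mathcal K(V)$ with $\theta\in[0,1]$, then $V$ solves \eqref{periodic} and $V(0,0)=\theta c$. So $m_Y(V)\leq|c|$, and \eqref{harnack} bounds $\|V\|_Y$. The Leray--Schauder theorem gives a fixed point of $\mathcal K$.
\end{proof}

\begin{Lemma}\label{lem:periodic}
Under (F1), property \eqref{NR} holds with $\Lambda(R)=C(1+R)$ for some $C$.
\end{Lemma}
\begin{proof}
Let $V^\pm$ be given by Lemma \ref{lem:shoot} with $c=\pm C_0(2+R)$. By \eqref{harnack} we have $m_Y(V^\pm)\geq R+1$ and $\|V^\pm\|_Y\leq C_0(1+|c|)$. Since $V^\pm_x(0,t)=0$, it follows that $\pm V^\pm(0,t)>R$ for all $t$. Let $u(s),u(t)\in B_R$. A zero of $V^\pm-u$ at $x=0$ would be multiple, so Lemma \ref{lem:barrier} gives $V^-(0,\tau)<u(0,\tau)<V^+(0,\tau)$. Therefore
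\begin{equation}\label{trace}
|u(0,\tau)|\leq C_1(1+R)\quad\text{for }s\leq\tau\leq t,
\end{equation}
with $C_1$ depending only on $f$.

Suppose that the lemma fails. Then there are solutions $u_n$ on $[s_n,t_n]$ with both end values in $B_{R_n}$, whose maximal norms $\mu_n=\|u_n(\tau_n)\|$ satisfy $\mu_n/(1+R_n)\to\infty$. By (F1) and the singular Gronwall inequality, $\|u_n(\tau)\|\leq C_2(1+R_n)$ for $\tau\leq s_n+2$. So $\tau_n>s_n+2$ for large $n$, and \eqref{rescale} applies to $u_n(\tau_n+\cdot)$. The limit satisfies $\|y(0)\|=1$, and by \eqref{trace} it has a multiple zero at $x=0$ at every time. This contradicts Lemma \ref{lem:zero}.
\end{proof}

\subsection{Existence of the unbounded attractor.}
It remains to check (N3). This needs an argument, because at resonance the periodic solutions may form an unbounded set.

\begin{Lemma}\label{lem:past}
Assumption (N3) holds in each of the following cases:
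\begin{enumerate}
\item[(a)] (F1) holds;
\item[(b)] (F2) holds and $Z$ is bounded on the set of equilibria $v$ with $m(v)\geq1$;
\item[(c)] (F2) or (F3) holds and the set of equilibria is bounded.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $u_n$ are bounded solutions on $(-\infty,t_n]$ with $u_n(t_n)\in B_R$ and $\sup_\tau\|u_n(\tau)\|\to\infty$. The limit set of $u_n(j)$, as $j\to-\infty$ through the integers, is nonempty, compact and invariant under $S(1,0)$. By the convergence theorem it contains $v_n(0)$ for some $1$-periodic solution $v_n$, which is an equilibrium in the autonomous case. By \eqref{NR} we must have $\|v_n(0)\|\to\infty$. This settles (c).

In the other two cases, along a subsequence, $m_Y(v_n)\to\infty$ and all functions $v_n(t)$ have one type $k^\sigma$. In case (a) this follows from Lemma \ref{lem:harnack}. In case (b) it follows from the finiteness of \eqref{Lambda} and the bound on $Z$. Fix $V=v_l$ with $m_Y(V)>R$. Then choose $n$ with $m_Y(v_n)>\|V\|_Y+1$, and an integer $j<t_n$ with $\|u_n(j)-v_n(0)\|<1$. By Observation \ref{obs:rouche}, the function $u_n-V$ has type $k^\sigma$ at time $j$ and type $k^{-\sigma}$ at time $t_n$. This contradicts Observation \ref{obs:block}.
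\end{proof}

Theorem \ref{thm:abstract} and Lemmas \ref{lem:auto}, \ref{lem:periodic} and \ref{lem:past} now give the first main result. Its last assertion follows from the first paragraph of the preceding proof.

\begin{Theorem}\label{thm:interval}
Let $f$ be of class $C^2$ and $1$-periodic in $t$.
\begin{enumerate}
\item If (F1) holds, then $\J$ is the unbounded attractor of \eqref{pde}, and there is $C$ such that every solution satisfies
$$\|u(\tau)\|\leq C\big(1+\|u(s)\|+\|u(t)\|\big)\quad\text{for }s\leq\tau\leq t .$$
\item If (F2) or (F3) holds, then there is no return from infinity, and $\J$ is an attracting countable union of compact sets. In cases (b) and (c) of Lemma \ref{lem:past} it is the unbounded attractor.
\end{enumerate}
In all cases $\J$ is contained in every closed attracting family, and every solution is bounded forward in time or its norm tends to infinity. Moreover, $\J$ is nonempty if and only if \eqref{pde} has a $1$-periodic solution.
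\end{Theorem}

\section{Structure of the unbounded attractor}\label{sec:structure}
Throughout this section $f$ satisfies (F2). By uniqueness for \eqref{ode}, the difference of two distinct equilibria has no multiple zero, and hence has a type.

\subsection{The behaviour at infinity.}
We first show that a grow-up solution becomes large at all points of the interval simultaneously, at least along a sequence of times.

\begin{Lemma}\label{lem:type}
Let $u$ be an unbounded solution on $[0,\infty)$. Then $m(u(t_n))\to\infty$ for some $t_n\to\infty$. If the set of equilibria is nonempty, there is a unique type $k^\sigma$ such that, for every equilibrium $v$, the function $u(t)-v$ has type $k^\sigma$ for all large $t$.
\end{Lemma}
\begin{proof}
For $\xi\in\R^2$ let $V_\xi$ solve \eqref{ode} with $(V_\xi,V_\xi')(0)=\xi$. By (F2), the map $\Phi_x(\xi)=(V_\xi,V_\xi')(x)$ is a diffeomorphism of $\R^2$. Put
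$$\Psi(x,t)=\Phi_x^{-1}\big(u(x,t),u_x(x,t)\big),\qquad t\geq1 .$$
This map is $C^1$ by parabolic regularity, and $\Psi^{-1}(\xi)$ is the set of multiple zeros of $u-V_\xi$. Differentiating the identity $\Phi_x(\Psi)=(u,u_x)$ we get
$$D\Phi_x\,\Psi_x=(0,u_t),\qquad D\Phi_x\,\Psi_t=(u_t,u_{xt}),\qquad|\det D\Phi_x|\,|\det D\Psi|=u_t^2 .$$
Fix $\rho>0$. Where $|\Psi|\leq2\rho$, we therefore have $|\Psi_x|^2\leq C_\rho|\det D\Psi|$. The area formula gives
\begin{equation}\label{area}
\int_1^\infty\!\!\int_0^1\mathbf 1_{\{|\Psi|\leq2\rho\}}|\Psi_x|^2\,dx\,dt\leq C_\rho\int_{|\xi|\leq2\rho}\#\Psi^{-1}(\xi)\,d\xi .
\end{equation}
For $\xi$ outside the null set $\Psi([0,1]\times\{1,2,\dots\})$, Lemma \ref{lem:zero} on the intervals $[1,n]$ yields
$$\#\Psi^{-1}(\xi)\leq Z(u(1)-V_\xi)\leq2+\#\{x\in[0,1]:V_\xi(x)=u(x,1)\}.$$
The last term counts the preimages of $\xi$ under the proper $C^1$ map $(x,p)\mapsto\Phi_x^{-1}(u(x,1),p)$ on $[0,1]\times\R$. By the area formula again, it is locally integrable. So the integrals in \eqref{area} are finite.

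By Theorem \ref{thm:interval} we have $\|u(t)\|\to\infty$, so $\max_x|\Psi(x,t)|>2\rho$ for large $t$. If at such a time $\min_x|\Psi(x,t)|\leq\rho$, then the inner integral on the left of \eqref{area} is at least $\rho^2$. Hence $\min_x|\Psi(x,t)|>\rho$ outside a set of times of finite measure. Since $\rho$ is arbitrary, the first assertion follows.

For an equilibrium $v$, Lemma \ref{lem:zero} shows that $u(t)-v$ eventually has no multiple zeros, so its type is eventually constant. By Observation \ref{obs:rouche} this is the type of $u(t_n)$ for large $n$, which does not depend on $v$.
\end{proof}

In the situation of Lemma \ref{lem:type} we write $u(t)\to\infty_k^\sigma$.

\subsection{Heteroclinic connections.}
From now on in this section all equilibria are hyperbolic. There may be infinitely many of them. We denote the Morse index of $v$ by $i(v)$ and its unstable manifold by $W^u(v)$. We write $v\leadsto w$ if a solution tends to $v$ as $t\to-\infty$ and to $w$ as $t\to\infty$, where $w$ is another equilibrium or a symbol $\infty_k^\sigma$. Distinct equilibria $v,w$ are \emph{adjacent} if there is no equilibrium $e$ with $e(0)$ strictly between $v(0)$ and $w(0)$ and
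$$Z(v-e)=Z(w-e)=Z(v-w).$$
We use two known results.
\begin{itemize}
\item[(W)] Let the autonomous problem \eqref{pde} be dissipative, with hyperbolic equilibria. Its global attractor consists of equilibria and of connections between distinct equilibria. Moreover, $v\leadsto w$ if and only if $i(v)>i(w)$ and $v,w$ are adjacent. See \cite{FR96,Wol} and \cite[Lemma 5.2 and Section 7]{FR17}.
\item[(U)] Let $0\leq k<i(v)$, and let $E_k$ be the span of the first $k+1$ eigenfunctions of the linearization at $v$. There is a locally invariant $C^1$ manifold $W_k\subset W^u(v)$, tangent to $E_k$ at $v$, such that the functions in $E_k$ and in $W_k-v$ change sign at most $k$ times. For $k=i(v)-1$ it is the local unstable manifold. See \cite{Ang86,BF86}.
\end{itemize}

\begin{Lemma}\label{lem:cut}
For every $\Gamma>0$ there is $\tilde f\in C^2$, equal to $f$ for $|(u,p)|\leq\Gamma$ and to $-u$ for large $|(u,p)|$, whose equilibria are all hyperbolic.
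\end{Lemma}
\begin{proof}
Let $f_0$ have the first two properties. Consider $f_\mu=f_0+\sum_j\mu_jh_j$, with finitely many $h_j\in C_c^\infty((0,1)\times\{|(u,p)|>\Gamma\})$. Put $G(c,\mu)=V'(1)$, where $V$ solves \eqref{ode} for $f_\mu$ with $(V,V')(0)=(c,0)$. Equilibria correspond to zeros of $G(\cdot,\mu)$, and hyperbolic ones to simple zeros. For large $|c|$ we have $V=c\cosh x$, so the zeros lie in a fixed compact interval.

An equilibrium $v$ corresponding to a degenerate zero of $G(\cdot,0)$ satisfies $\|v\|>\Gamma$, since the equilibria of $f$ are hyperbolic. At such a zero, the derivative of $G$ in the direction $h$ is $\int_0^1\varphi(x)h(x,v,v')\,dx$, where $\varphi$ is a nontrivial solution of the adjoint linearized ODE. It is nonzero for a suitable $h$. By compactness, finitely many $h_j$ make zero a regular value of $G$ for small $|\mu|$. By the parametric Sard theorem, zero is a regular value of $G(\cdot,\mu)$ for almost every small $\mu$.
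\end{proof}

\begin{Theorem}\label{thm:graph}
Assume (F2), and let all equilibria be hyperbolic.
\begin{enumerate}
\item The set $\J$ is the union of the unstable manifolds of the equilibria.
\item For distinct equilibria, $v\leadsto w$ if and only if $i(v)>i(w)$ and $v,w$ are adjacent.
\item Suppose that no solution of \eqref{pde} blows up in finite time. Then every nonconstant solution in $W^u(v)$ tends to another equilibrium or to some $\infty_k^\sigma$. Moreover, $v\leadsto\infty_k^\sigma$ if and only if $k<i(v)$ and there is no equilibrium $w$ such that $w-v$ has type $k^\sigma$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) The nonlinearities $\tilde f$ of Lemma \ref{lem:cut} are dissipative. A bounded solution on $(-\infty,0]$ lies in the global attractor for $\tilde f$ if $\Gamma$ is large. By (W) it converges backward to an equilibrium. The same argument excludes homoclinic orbits.

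(2) Let $R=1+\max\{\|v\|,\|w\|\}$, and take $\tilde f$ with $\Gamma=\Lambda(R)+1$. Both $f$ and $\tilde f$ satisfy (F2), and their stationary ODEs have the same solutions with $m(V)\leq R$. So \eqref{Lambda} gives the same number $\Lambda(R)$ for both. By Lemma \ref{lem:auto}, a connection from $v$ to $w$ for either equation stays in $B_{\Lambda(R)}$, and is therefore a connection for both. An equilibrium $e$ of either equation with $e(0)$ between $v(0)$ and $w(0)$ has $m(e)\leq R$, so it is an equilibrium of both. Thus connections, adjacency and Morse indices of $v,w$ agree for the two equations, and (W) applies.

(3) The first assertion follows from the convergence theorem, the absence of homoclinic orbits, and Lemma \ref{lem:type}. Let $u$ connect $v$ to $\infty_k^\sigma$. Then $k<i(v)$ by (U) and Lemma \ref{lem:zero}. If $w-v$ had type $k^\sigma$, then $u(t)-w$ would have type $k^{-\sigma}$ near $t=-\infty$ and type $k^\sigma$ near $t=\infty$. This is excluded by Observation \ref{obs:block}.

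For the converse we use a variant of the degree argument of \cite{BF88}. Let $k<i(v)$ and put $\Pi\psi=(\int_0^1x^j\psi\,dx)_{j=0}^k$. If $\psi\not\equiv0$ changes sign exactly $l$ times, at $x_1<\dots<x_l$, then
\begin{equation}\label{moment}
\int_0^1\psi(x)\prod_{j=1}^l(x_j-x)\,dx\ \text{ is nonzero and has the first sign taken by }\psi .
\end{equation}
In particular $\Pi\psi\neq0$ if $l\leq k$. By (U), the map $\psi\mapsto\Pi(\psi-v)$ is a local diffeomorphism from $W_k$ to $\R^{k+1}$ at $v$. Let $\Sigma\subset W_k$ be the preimage of a small sphere about zero.

For $\psi\in\Sigma$ and $t\geq0$, the function $S(t)\psi-v$ is nonzero by backward uniqueness, and it changes sign at most $k$ times. So the maps $\psi\mapsto\Pi(S(t)\psi-v)$ from $\Sigma$ to $\R^{k+1}\setminus\{0\}$ are all homotopic, and none is homotopic to a constant. The image of each therefore meets every ray from the origin. For every $n\in\mathbb N$ choose $\psi_n\in\Sigma$ with
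$$\Pi(S(n)\psi_n-v)=(0,\dots,0,c_n),\qquad(-1)^k\sigma c_n>0 .$$
By \eqref{moment}, $S(n)\psi_n-v$ changes sign exactly $k$ times and its first sign is $\sigma$. The same holds at nearby times. By Lemma \ref{lem:zero}, $S(t)\psi_n-v$ then has type $k^\sigma$ for all $0<t<n$.

Let $\psi\in\Sigma$ be a limit point of $\psi_n$. Then $S(t)\psi-v$ has type $k^\sigma$ at every $t>0$ at which it has no multiple zero, that is, outside a discrete set of times. If $S(t)\psi$ were bounded, it would converge to an equilibrium $w\neq v$ with $w-v$ of type $k^\sigma$. When no such equilibrium exists, $S(t)\psi$ is unbounded and tends to $\infty_k^\sigma$.
\end{proof}

\section{Neutral directions in arbitrary space dimension}\label{sec:neutral}
\subsection{Problem setting.}
Let $\Omega\subset\R^d$ be a smooth, bounded and connected domain, and let $\lambda\in\R$. We consider
\begin{equation}\label{rd}
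u_t=\Delta u+\lambda u+g(t,x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
under the following assumption.
\begin{itemize}
\item[(G)] $g\in C^1(\R\times\overline\Omega\times\R)$ is $1$-periodic in $t$, and $g$, $\nabla_xg$, $g_u$ are bounded.
\end{itemize}
Now $X=L^2(\Omega)$ with norm $\|\cdot\|$, and $\|\cdot\|_1$ is the norm of $H^1$. Solutions are global and (N1) holds. Let $A=\Delta+\lambda$, and let $P_+,P_0,P_-$ be the spectral projections for its positive, zero and negative eigenvalues. We write $E^0=\ker A$ and $q=(I-P_0)u$.

Let $u(s),u(t)\in B_R$. In the variation of constants formula, estimate $P_-u$ forward from $s$ and $P_+u$ backward from $t$. Since $g$ is bounded, there is $C$, independent of $u,s,t,R$, such that with $\rho=C(1+R)$
\begin{equation}\label{qbound}
\|q\|\leq\rho\ \text{ on }[s,t],\qquad\|q\|_1\leq\rho\ \text{ on }[s+1,t],\qquad\|P_0u_t\|\leq C .
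\end{equation}
The contribution of $u(s)$ disappears as $s\to-\infty$, and that of $u(t)$ as $t\to\infty$. So $\|q\|_1\leq\rho$ also holds for every bounded solution on $(-\infty,t]$ with $u(t)\in B_R$, and for every bounded solution on $\R$.

\subsection{One neutral direction.}
Let $E^0=\R\phi$ with $\|\phi\|=1$, and write $u=r\phi+q$. The derivative $g_u$ need not be small anywhere, but it is small on average when $|r|$ is large.

\begin{Lemma}\label{lem:average}
For every $\varepsilon>0$ there is $K$ such that, if $q\in H^1_0(\Omega)$ and $|r|\geq K(1+\|q\|_1)$, then
$$\Big|\int_\Omega g_u(t,x,r\phi+q)\,\psi\chi\,dx\Big|\leq\varepsilon\|\psi\|_1\|\chi\|_1\quad\text{for all }t\in\R,\ \psi,\chi\in H_0^1(\Omega).$$
\end{Lemma}
\begin{proof}
Otherwise the inequality fails for some $t_n,r_n,q_n,\psi_n,\chi_n$ with $|r_n|\geq n(1+\|q_n\|_1)$ and $\|\psi_n\|_1=\|\chi_n\|_1=1$. Put $U_n=r_n\phi+q_n$ and $c_n=g_u(t_n,x,U_n)$. Along a subsequence, $c_n\to c$ weakly-$*$ in $L^\infty$, and $\psi_n\chi_n$ converges in $L^1$. By the chain rule,
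$$c_n\nabla\phi=\frac1{r_n}\Big(\nabla[g(t_n,x,U_n)]-(\nabla_xg)(t_n,x,U_n)-c_n\nabla q_n\Big).$$
The right-hand side tends to zero in distributions, so $c\nabla\phi=0$. The function $\phi$ is analytic and nonconstant, so $\nabla\phi\neq0$ a.e. Hence $c=0$ and $\int c_n\psi_n\chi_n\to0$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:cone}
There are $K,\kappa>0$ with the following property. Let $u_j=r_j\phi+q_j$, $j=1,2$, be solutions on $[a,b]$ with $\|q_j\|_1\leq\rho$. Suppose that both $r_j\geq K(1+\rho)$ on $[a,b]$, or both $r_j\leq-K(1+\rho)$ on $[a,b]$. If $\alpha=r_1-r_2$ vanishes at $t_0\in[a,b]$, then at least one endpoint $e\in\{a,b\}$ satisfies
$$|\alpha(e)|\leq2\rho\qquad\text{and}\qquad\Big|\int_{t_0}^e|\alpha(\tau)|\,d\tau\Big|\leq\frac{2\rho}\kappa .$$
\end{Lemma}
\begin{proof}
The difference $w=u_1-u_2$ solves $w_t=Aw+cw$ with $c=\int_0^1g_u(t,x,u_2+\theta w)\,d\theta$. Put $w_\pm=P_\pm w$ and $w_h=w_++w_-$. There is $\kappa>0$, depending only on $A$, such that
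$$(Aw_+,w_+)-(Aw_-,w_-)\geq3\kappa\|w_h\|_1^2 .$$
Choose $\varepsilon>0$ with $2\varepsilon\|\phi\|_1^2\leq\kappa$, and let $K$ be given by Lemma \ref{lem:average}. That lemma applies to each $u_2+\theta w$, so its estimate holds for $c$. Define
$$Y_\pm=\pm\big(\|w_+\|^2-\|w_-\|^2\big)-\alpha^2 .$$
Test the equation for $w$ with $w_+-w_-\mp\alpha\phi$, whose $H^1$ norm equals $\|w\|_1$. This gives
$$\pm Y_\pm'\geq6\kappa\|w_h\|_1^2-2\varepsilon\|w\|_1^2\geq3\kappa\|w_h\|^2-\kappa\alpha^2\geq2\kappa Y_\pm+\kappa\alpha^2 .$$
Since $\alpha(t_0)=0$, one of the numbers $Y_\pm(t_0)$ is nonnegative. If $Y_+(t_0)\geq0$, then
$$\kappa\int_{t_0}^be^{2\kappa(b-\tau)}\alpha(\tau)^2\,d\tau\leq Y_+(b)\leq4\rho^2-\alpha(b)^2 .$$
By the Cauchy--Schwarz inequality, the assertion holds for the endpoint $b$. If $Y_-(t_0)\geq0$, we integrate backward and obtain it for the endpoint $a$.
\end{proof}

\begin{Lemma}\label{lem:one}
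If (G) holds and $\dim E^0=1$, then \eqref{rd} satisfies (N2) and (N3).
\end{Lemma}
\begin{proof}
Fix $R$, take $C,\rho$ from \eqref{qbound}, and put $r_0=\max\{R,K(1+\rho)\}$.

To prove (N2), let $u(s),u(t)\in B_R$. By \eqref{qbound} we may assume that $t-s>2$, and it is enough to bound $\bar r(\tau)=\int_\tau^{\tau+1}r$ on $[s+1,t-1]$. At the ends of this interval $|\bar r|\leq R+2C$. Suppose that the maximum of $\bar r$, attained at $t_0$, exceeds $r_0+3C$. Let $[a,b]\ni t_0$ be the maximal interval on which $\bar r\geq r_0+3C$. On it, Lemma \ref{lem:cone} applies to the solutions $u(\cdot+1)$ and $u$. Here $\alpha=\bar r'$ vanishes at $t_0$, and $\bar r(a)=\bar r(b)=r_0+3C$. So $\bar r(t_0)\leq r_0+3C+2\rho/\kappa$. The minimum is estimated in the same way.

Suppose that (N3) fails along solutions $u_n=r_n\phi+q_n$, $n\geq1$, with $u_n(t_n)\in B_R$. By (N2), the numbers $\ell_n=\liminf_{\tau\to-\infty}|r_n(\tau)|$ tend to infinity. Passing to a subsequence, we may assume that all $r_n$ have the same sign near $-\infty$, say positive. Fix $l$ with $\ell_l>r_0+2\rho$. A limit of backward integer translates of $u_l$ is a bounded solution $v$ on $\R$. Its coordinate $r_v$ satisfies $\ell_l\leq r_v\leq M$ for some $M$.

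Choose $n$ and $a<t_n$ with $r_n(a)>M+2\rho$. Let $b\in(a,t_n]$ be the first time at which $r_n=r_0$. Then $\alpha=r_n-r_v$ satisfies $\alpha(a)>2\rho$ and $\alpha(b)<-2\rho$. This contradicts Lemma \ref{lem:cone}.
\end{proof}

\subsection{Two or more neutral directions.}
Let $\dim E^0=n+1\geq2$, so that $d\geq2$. Fix $\phi\in E^0$ with $\|\phi\|=1$, and let $F$ be its orthogonal complement in $E^0$. We reproduce the mechanism of Example \ref{ex1}, with the length of $P_0u$ in the role of $x$ and its direction in the role of $y$. The motion will be governed by the functions
$$j(\theta)=\int_{\{\theta>0\}}a(x)\,dx,\qquad\ell(\theta)=\int_{\operatorname{supp}b}b(x)\,\theta(x)^{-1/2}\,dx,\qquad\theta\in E^0,$$
with suitable $a,b\in C_c^\infty(\Omega)$.

\begin{Lemma}\label{lem:design}
There are $a,b\in C_c^\infty(\Omega)$ and a compact subset $N$ of the unit sphere of $E^0$ with the following properties.
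\begin{enumerate}
\item Each $\theta\in N$ satisfies $\nabla\theta\neq0$ on $\operatorname{supp}a$ and $\theta>0$ on $\operatorname{supp}b$. In particular $j$ and $\ell$ are smooth near $N$.
\item Within a neighbourhood of $N$ in the sphere, $N=\{j\geq-2\}$. The function $j$ has exactly three critical points $\theta_0,\theta_+,\theta_-$ in $N$, all in its interior. The points $\theta_\pm$ are nondegenerate local maxima, joined by a path in $N$.
\item $\ell(\theta_0)>0>\ell(\theta_+)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We claim that if $z\in F$ vanishes on $\mathcal N=\{x\in\Omega:\phi=0,\ \nabla\phi\neq0\}$, then $z=0$. Let $D$ be a nodal domain of $\phi$. The points touched by a ball contained in $D$ are dense in $\partial D\cap\Omega$, and they lie in $\mathcal N$ by the Hopf lemma. So $z=0$ on $\partial D$, and $z\in H_0^1(D)$. Since $\phi$ has one sign in $D$, the number $\lambda$ is the first Dirichlet eigenvalue of $D$, which is simple. Hence $z$ is a multiple of $\phi$ in $D$, and in $\Omega$ by analyticity. This proves the claim.

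Consequently there are $x_1,\dots,x_n\in\mathcal N$ such that $z_i=z(x_i)$ are linear coordinates on $F$. Let $Q$ be the cube $\{|z_i|\leq2\}$. Choose $J_i\in C_c^\infty(\R)$ such that on $[-2,2]$ we have $J_1(s)=-(s^2-1)^2$, and $J_i(s)=-s^2$ for $i\geq2$. Choose $\chi\in C_c^\infty(\R^{d-1})$ with $\int\chi=1$. Near $x_i$ take local coordinates $\xi=(\xi_1,\xi')$ centred at $x_i$, with $\xi_1=\phi$. For small $\eta>0$ define $a$ near $x_i$ by
$$a\,dx=\eta^{-d}J_i'(-\xi_1/\eta)\,\chi(\xi'/\eta)\,d\xi,$$
and put $a=0$ elsewhere.

Let $z\in Q$ and put $y=\xi/\eta$. For bounded $y$, the condition $\phi+\eta z>0$ reads $y_1>-\gamma_{i,\eta}(y',z)$. By the implicit function theorem, $\gamma_{i,\eta}\to z_i$ in $C^2$ as $\eta\to0$. Therefore
$$j(\phi+\eta z)=\sum_i\int J_i\big(\gamma_{i,\eta}(y',z)\big)\chi(y')\,dy'\ \longrightarrow\ -(z_1^2-1)^2-\sum_{i\geq2}z_i^2\quad\text{in }C^2(Q).$$
The limit is at most $-4$ on $\partial Q$. Its critical points are $0$ and the two maxima $(\pm1,0,\dots,0)$, all nondegenerate, and it is at least $-1$ on the segment joining them. Fix a small $\eta$, and let $N$ be the radial projection onto the unit sphere of $\{\phi+\eta z:z\in Q,\ j(\phi+\eta z)\geq-2\}$. Since $j$ is homogeneous of degree zero, (2) holds.

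For small $\eta$, all $\theta\in N$ have nonzero gradient on $\operatorname{supp}a$, and are positive on a fixed closed ball $D_0\subset\{\phi>0\}$. By analyticity, $\theta_0^{-1/2}$ and $\theta_+^{-1/2}$ are linearly independent on $D_0$. So there is $b$, supported in $D_0$, which satisfies (3).
\end{proof}

Choose $h\in C_c^\infty(\R)$ with $\int h=1$. Choose $\beta\in C^\infty(\R)$ with $\beta(u)=0$ for $u\leq0$ and $\beta(u)=u^{-3/2}$ for $u\geq1$. The function
\begin{equation}\label{g}
g(x,u)=\varepsilon\big(a(x)h(u)+b(x)\beta(u)\big)
\end{equation}
is smooth and satisfies (G).

\begin{Lemma}\label{lem:counter}
For $g$ given by \eqref{g} with small $\varepsilon>0$, there is a compact set $B$ whose $\omega$-limit set is not contained in $\J$.
\end{Lemma}
\begin{proof}
\emph{Step 1. The centre manifold.} Solutions on $\R$ with bounded $q$ and with $P_0u(0)=p$ are the fixed points of the Lyapunov--Perron equation
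$$u(t)=p+\int_0^tP_0g(u)\,ds+\int_{-\infty}^te^{A(t-s)}P_-g(u)\,ds-\int_t^\infty e^{A(t-s)}P_+g(u)\,ds .$$
Let $2\nu$ be the distance from zero to the rest of the spectrum of $A$. For small $\varepsilon$ the right-hand side is a contraction in the norm $\sup_te^{-\nu|t|}\|u(t)\|$. So for each $p\in E^0$ there is exactly one such solution, and it depends continuously on $p$, locally uniformly in time. We call these solutions \emph{central}. Since $g$ is bounded pointwise, the $L^p$ estimates for the semigroup bound their components $q$ in $C^1(\overline\Omega)$ by a common constant.

\emph{Step 2. The equations near infinity.} For a central solution write $P_0u=r\theta$ with $r=\|P_0u\|$. The following asymptotics, as $r\to\infty$, are uniform for $\theta\in N$. We have $u/r-\theta\to0$ in $C^1$, so $u/r$ can serve as a local coordinate near $\operatorname{supp}a$. The functions $rh(r\,\cdot)$ form an approximate identity. Hence $\int|a\,h(u)|\,dx=O(1/r)$ and, for $\psi\in E^0$,
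$$r\int_\Omega a\,h(u)\psi\,dx=\int_{\{\theta=0\}}\frac{a\psi}{|\nabla\theta|}\,dS+o(1)=Dj(\theta)\psi+o(1).$$
Also $r\int b\,\beta(u)\psi\,dx=O(r^{-1/2})$. Thus $rP_0u_t=\varepsilon(\nabla j(\theta)+o(1))$, where $\nabla j(\theta)$ is orthogonal to $\theta$ by homogeneity. For the radial component we need more precision. As $u$ is bounded where $h(u)\neq0$,
$$r\dot r=\varepsilon\int_\Omega a\,h(u)(u-q)\,dx+\varepsilon\int_\Omega b\,\beta(u)\,r\theta\,dx=O(1/r)+\varepsilon r^{-1/2}\big(\ell(\theta)+o(1)\big).$$
Put $\zeta=2\sqrt r$, and let a prime denote $\varepsilon^{-1}r^2\,d/dt$. We have shown that
$$\theta'=\nabla j(\theta)+o(1),\qquad\zeta'=\ell(\theta)+o(1).$$

Let $U_\pm$ be the component of $\{j>j(\theta_\pm)-\delta\}$ containing $\theta_\pm$. For small $\delta$, the closures of these sets are disjoint, lie inside $N$ and avoid $\theta_0$, and $\ell<0$ on $\overline{U_+}$. The only critical point of $j$ in the compact set $N_0=N\setminus(U_+\cup U_-)$ is $\theta_0$, and $\ell(\theta_0)>0$. So $\ell+H|\nabla j|^2>0$ on $N_0$ for a large constant $H$. It follows that there are $\zeta_0,c>0$ such that, whenever $\zeta\geq\zeta_0$,
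\begin{equation}\label{signs}
j(\theta)'>0\ \text{ on }\partial N\cup\partial U_+\cup\partial U_-,\qquad\zeta'\leq-c\ \text{ on }\overline{U_+},\qquad(\zeta+Hj(\theta))'\geq c\ \text{ on }N_0 .
\end{equation}
In particular, while $\zeta\geq\zeta_0$, the direction $\theta$ cannot leave $N$, $U_+$ or $U_-$. While $\theta\in N_0$, the variable $\zeta$ cannot decrease by more than $H_1=H(\max_Nj-\min_Nj)$.

\emph{Step 3. Solutions which return.} Let $\gamma:[0,1]\to N$ be a path from $\theta_+$ to $\theta_-$. Let $u_s$ be the central solution with $\theta(0)=\gamma(s)$ and $\zeta(0)=\zeta_0+H_1+1$, and put $B=\{u_s(0):0\leq s\leq1\}$. Let $O_\pm$ be the set of those $s$ for which $\theta$ belongs to $U_\pm$ at some time $t\geq0$ before $\zeta$ reaches $\zeta_0$. These sets are relatively open and disjoint, with $0\in O_+$ and $1\in O_-$. Hence $s_*=\min([0,1]\setminus O_+)$ is positive and belongs to neither.

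By \eqref{signs}, the solution $u_{s_*}$ satisfies $\theta\in N_0$ and $\zeta\geq\zeta_0+1$ for all $t\geq0$, and its direction never touches $\partial U_+$. Along it $\zeta$ is unbounded, since otherwise the last inequality in \eqref{signs} would make $\zeta+Hj$ grow linearly in $t$.

For $s<s_*$ the direction enters $U_+$, and then $\zeta$ decreases and reaches $\zeta_0$ at a finite time $T(s)$. As $s\uparrow s_*$, the solution $u_s$ follows $u_{s_*}$ for an arbitrarily long time. So the value of $\zeta$ at the entrance to $U_+$ tends to infinity. Since $\dot r$ is bounded, the time between this entrance and $T(s)$ also tends to infinity.

Choose $s_n\uparrow s_*$ such that $P_0u_{s_n}(T(s_n))$ converges. Then $u_{s_n}(T(s_n)+\cdot)$ converges to a central solution $w$, and $w(0)$ belongs to the $\omega$-limit set of $B$. For all $t\leq0$ the solution $w$ satisfies $\theta\in\overline{U_+}$ and $\zeta\geq\zeta_0$. By the second inequality in \eqref{signs}, it is unbounded in the past. A solution through $w(0)$ that is bounded in the past would have bounded $q$ on all of $\R$, so it would be central and equal to $w$. Hence $w(0)\notin\J$.
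\end{proof}

We collect the results of this section.

\begin{Theorem}\label{thm:neutral}
For every smooth, bounded and connected $\Omega\subset\R^d$ and every $\lambda\in\R$, the following are equivalent.
\begin{enumerate}
\item $\dim\ker(\Delta+\lambda)\leq1$.
\item For every $g$ satisfying (G), problem \eqref{rd} has no return from infinity.
\item For every $g$ satisfying (G), the family $\J$ is the unbounded attractor of \eqref{rd}.
\end{enumerate}
If (1) fails, then (2) and (3) fail already for some smooth autonomous $g$.
\end{Theorem}
\begin{proof}
Assume (1). Then (N2) and (N3) hold, by \eqref{qbound} if $E^0=\{0\}$, which is the known case \cite{CG,BCGK}, and by Lemma \ref{lem:one} otherwise. So (2) holds, and Theorem \ref{thm:abstract} gives (3).

If (1) fails, take $g$ and $B$ from Lemma \ref{lem:counter}. Every closed attracting set contains the $\omega$-limit set of $B$, so $\J$ is not the unbounded attractor. By the proof of Theorem \ref{thm:abstract}, (N2) would also imply that this $\omega$-limit set lies in $\J$. So (N2) fails too.
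\end{proof}

\end{document}
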